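# Sharp Sobolev inequalities and rigidity for Monge–Ampère operators on rank-one symmetric spaces and quaternionic Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Monge–Ampère operator that plays the part of the conformal Laplacian on the Cayley plane and on compact quaternionic Kähler manifolds of positive scalar curvature. We find all admissible solutions of its critical and subcritical equations, and prove the sharp Sobolev inequality for its energy, with all smooth extremals. An application is a uniform estimate for the octonionic Monge–Ampère equation with $L^p$ data for $p>4$. This estimate fails for $p<4$.

## Introduction

This article concerns the sharp inequalities attached to the collineation groups of the compact symmetric spaces of rank one.

On the sphere, the conformal group preserves the Sobolev inequality of Aubin and Talenti [Au, T]. By Obata's theorem [O] it also produces all positive solutions of the Euler equation. In the subcritical range only constants remain [GS, BV]. On real projective space the corresponding facts are the Blaschke–Santaló inequality and the theorems of Deicke [Br] and of Brendle, Choi and Daskalopoulos [BCD]. On complex projective space they are the theorems of Ding–Tian [DT] and Bando–Mabuchi [BM]. The spherical results extend to all positive Einstein manifolds, and the complex ones to all positive Kähler–Einstein manifolds.

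Korányi and Ricci [KR] gave a uniform construction of the rank-one spaces and their collineation groups, and identified the spaces with the sets of extremal rays of symmetric cones. Starting from this identification, we prove the corresponding theorems for the two remaining holonomy groups of rank-one spaces, $Sp(n)Sp(1)$ and $Spin(9)$.

Let $X$ be a sphere $S^d$ with $d\ge3$ (and $n=1$), the Cayley plane ($d=8$, $n=2$), or a compact quaternionic Kähler manifold of dimension $4n\ge8$ and positive scalar curvature ($d=4$). Every non-zero tangent vector lies in a distinguished line of real dimension $d$. The traces of the Hessian of $u$ over these lines define a Hermitian $n\times n$ matrix $Hu$. With the metric scaled as in Section 1, and the measure normalized to have mass one, put
$$
\mathrm{MA}(u)=\det\Big(u-\frac4{d(d-2)}Hu\Big),\qquad q_*=\frac{(n+1)d}{d-2}.
$$
A smooth function $u$ is *admissible* if the matrix in parentheses is positive definite.

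Our main results are Theorems 5.1 and 7.1. The first implies that the admissible solutions of $\mathrm{MA}(u)=u^{q-1}$, $1\le q\le q_*$, are constant. The only exceptions occur for $q=q_*$ on the rank-one spaces, and they are the images of constants under collineations. The second states that every admissible $u$ satisfies
$$
\int_X u\,\mathrm{MA}(u)\ \ge\ \Big(\int_X u^{q_*}\Big)^{(n+1)/q_*},
$$
with equality only for constants and their images under collineations. On the Cayley plane this is an $E_{6(-26)}$-invariant inequality with $q_*=4$.

In the quaternionic case $\mathrm{MA}$ is, up to normalization, the operator introduced by Alesker [A2]. Its flat octonionic counterpart is defined in [A1] and studied in [AG, W, MWZ]. These works deal with pluripotential theory and with prescribing the density, as do [Sr, DS] in the quaternionic case. As far as we know, the two theorems above are new for $n\ge2$. We work with smooth functions throughout and do not discuss weak solutions.

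Section 1 places all our manifolds in one algebraic framework. In Section 2 we prove two properties of the Bessel operator on the cone over $X$, and Section 3 draws the consequences for the energy. The integral identity of Section 4 is the centre of the argument, and it gives the rigidity theorem in Section 5. In Section 6 we solve $\mathrm{MA}(u)=h$, which allows us to prove the inequality by an iteration in Section 7. Uniform estimates are derived in Section 8.

### Table of contents

1. Jordan algebras and the operator MA
2. The Bessel operator
3. Mixed energies
4. An integral identity
5. Every solution is standard
6. The equation $\mathrm{MA}(u)=h$
7. The sharp inequality
8. Some applications

## 1. Jordan algebras and the operator MA

Our reference for Jordan algebras is [FK]. Let $V$ be a simple Euclidean Jordan algebra of rank $N=n+1\ge2$, with Peirce constant $d\ge3$ and unit $e$. We write $\langle a,b\rangle=\operatorname{tr}(ab)$, $P$ for the quadratic representation, and $\Omega$ for the cone of positive definite elements. We set
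$$
\rho=\frac{Nd}2,\qquad \kappa=\frac4{d(d-2)}.
$$

A primitive idempotent $c$ gives the Peirce decomposition $V=\mathbb Rc\oplus V_{1/2}\oplus V_0$. Here $\dim V_{1/2}=nd$, and $V_0$ is a Jordan algebra of rank $n$, with unit $e_0=e-c$ and determinant $\det_0$. The component of $a$ in $V_0$ is denoted by $(a)_0$. For $v\in V_{1/2}$, the element $(v^2)_0$ is positive semidefinite, with trace $|v|^2/2$.

If $a=\alpha c+v+b$ is the decomposition of $a$, then
$$
P(a)c=\alpha^2c+\alpha v+(v^2)_0.\tag{1.1}
$$
If moreover $\alpha>0$, then
$$
\det a=\alpha\,{\det}_0\big(b-\alpha^{-1}(v^2)_0\big),\tag{1.2}
$$
and $a\in\Omega$ if and only if the Schur complement $b-\alpha^{-1}(v^2)_0$ is positive definite [FK, VI.3].

**Lemma 1.1.** *Let $(w_i)$ be an orthogonal basis of $V_{1/2}$ with $|w_i|^2=2$. For $b\in V_0$,*
$$
\sum_{i,j}\langle b,w_iw_j\rangle(w_iw_j)_0=d\,b .
$$
*In particular, $\sum_i(w_i^2)_0=d\,e_0$.*

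*Proof.* Let $L(b)$ be multiplication by $b$ on $V_{1/2}$. Then $b\mapsto2L(b)$ is a representation of $V_0$, with trace $d\operatorname{tr}b$ [FK, IV.4]. The inner product of the left-hand side with $b'\in V_0$ is therefore
$$
4\operatorname{Tr}L(b)L(b')=\operatorname{Tr}2L(bb')=d\langle b,b'\rangle .
$$
For the second formula take $b=e_0$. ∎

We consider two classes of compact connected manifolds.

**(a)** $X$ is the set of primitive idempotents of $V$, with twice the metric induced from $V$. These are the spaces $S^d$, $\mathbb HP^n$ and $\mathbb OP^2$, with maximal sectional curvature $1$. The group $\operatorname{Aut}(\Omega)$ acts on the rays through $X$ by collineations, or by conformal maps when $n=1$ [KR, §§10–11]. We let $\mathcal V$ be the trivial bundle $X\times V$, with the trivial connection, and $c$ its tautological section.

**(b)** $X$ is quaternionic Kähler of dimension $4n\ge8$, with scalar curvature $4n(n+2)$, and $d=4$. Let $\mathcal U$ be its Swann bundle [Sw]. This is the Riemannian cone over a compact $SO(3)$-bundle $\mathcal S$, which is mapped by a Riemannian submersion onto $X$ with one quarter of its metric. The cone is hyperkähler, with complex structures $I_1,I_2,I_3$, and we put $I_0=\mathrm{id}$. If $Z$ is the Euler field, the fields $I_\nu Z$ generate an action of $\mathbb H^*$ with quotient $X$, and $\nabla(I_\nu Z)=I_\nu$.

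The self-adjoint endomorphisms of $T\mathcal U$ that commute with the $I_\nu$ form a bundle of Jordan algebras $\operatorname{Herm}_N(\mathbb H)$. Its invariant sections commute with $\nabla(I_\nu Z)$, so they are parallel along the $\mathbb H^*$-orbits. The bundle and its connection therefore descend to a bundle $\mathcal V$ with connection on $X$. We let $c$ be the projection onto the span of the $I_\nu Z$.

In both cases the connection preserves the Jordan product. Moreover, $\xi\mapsto\nabla_\xi c$ maps $TX$ onto $\mathcal V_{1/2}$, with $|\xi|^2=2|\nabla_\xi c|^2$. For an orthonormal frame $(\xi_i)$ we put $w_i=2\nabla_{\xi_i}c$ and
$$
D\varphi=\sum_i(\xi_i\varphi)w_i,\qquad H\varphi=\sum_{i,j}\nabla^2\varphi(\xi_i,\xi_j)(w_iw_j)_0 .
$$
Then
$$
\langle D\varphi,\nabla_\xi c\rangle=\xi\varphi,\qquad \operatorname{tr}H\varphi=\Delta\varphi,\qquad H(\varphi\psi)=\varphi H\psi+\psi H\varphi+2(D\varphi\,D\psi)_0 .
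$$
Also $H\varphi\le0$ at a maximum of $\varphi$, and $\langle\Lambda,H\,\cdot\,\rangle$ is elliptic when $\Lambda$ is positive definite. We define
$$
Au=u\,e_0-\kappa Hu,\qquad \mathrm{MA}(u)={\det}_0Au,
$$
and call $u\in C^\infty(X)$ *admissible* if $Au>0$ everywhere. Evaluating $Au$ at a minimum shows that admissible functions are positive.

In case (a), let $\varphi(c)=\langle a,c\rangle$ with $a=\alpha c+v+b$. Differentiating $c^2=c$ twice along a geodesic gives $\nabla^2\varphi(\xi_i,\xi_j)=\frac12(\langle b,w_iw_j\rangle-\alpha\delta_{ij})$. By Lemma 1.1,
$$
D\varphi=v,\qquad H\varphi=\frac d2(b-\alpha e_0).\tag{1.3}
$$

## 2. The Bessel operator

Let $\mathcal C=\mathbb R^+\times X$, with the measure $d\mu=r^{\rho-1}dr\,dc$. We define a $\mathcal V$-valued differential operator $B$ of second order on $\mathcal C$ by
$$
B(r^k\varphi)=r^{k-1}\Big\{\frac2d\Big(k+\frac d2-1\Big)(k\varphi\,c+D\varphi)+\frac2dH\varphi+k\varphi\,e_0\Big\}.\tag{2.1}
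$$
On general functions, $k$ is to be replaced by $r\partial_r$. Taking traces,
$$
\operatorname{tr}B=\frac2d\Big(r\partial_r^2+\rho\,\partial_r+\frac1r\Delta\Big).\tag{2.2}
$$

In case (a) we identify $\mathcal C$ with the set of elements $x=rc$ of $V$, and write $\ell_a(x)=\langle a,x\rangle$. Define $\Gamma$ by $B(FF')=FBF'+F'BF+2\Gamma(F,F')$. It follows from (1.1) and (1.3) that
$$
B1=0,\qquad B\ell_a=a,\qquad\Gamma(\ell_a,\ell_b)=\frac2dP(a,b)x,\tag{2.3}
$$
where $P(a,b)$ is the polarization with $P(a,a)=P(a)$. These formulas determine $B$. They show that $B$ is a multiple of the Bessel operator of [FK, XV.2] on the minimal orbit. The commutativity and symmetry of its components are known [HKM], and we include short proofs below.

For $T\in\operatorname{Aut}(\Omega)$ we have $P(T^*a)=T^*P(a)T$, so (2.3) implies
$$
B(F\circ T)=T^*(BF)\circ T.\tag{2.4}
$$
The measure $\mu$ is a multiple of the Riesz measure whose Laplace transform is $(\det a)^{-d/2}$ [FK, VII.2–3]. Hence $T$ multiplies $\mu$ by a constant, and
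$$
\int_X\langle a,c\rangle^{-\rho}\,dc=(\det a)^{-d/2}\qquad(a\in\Omega).\tag{2.5}
$$

In case (b) we regard functions on $\mathcal C$ as functions on $\mathcal U$, with $r=|Z|^2$.

**Lemma 2.1.** *In case (b), $BF(Y,Y')=\frac18\sum_{\nu=0}^3\nabla^2F(I_\nu Y,I_\nu Y')$.*

*Proof.* Let $F=r^k\varphi$, let $\xi,\eta$ be horizontal, and let $\nu\ge1$. At $r=1$ the Hessian on the cone satisfies
$$
\nabla^2F(Z,Z)=2k(2k-1)\varphi,\qquad\nabla^2F(I_\nu Z,I_\nu Z)=2k\varphi,
$$
$$
\nabla^2F(Z,\xi)=(2k-1)\,\xi\varphi,\qquad\nabla^2F(I_\nu Z,I_\nu\xi)=\xi\varphi,
$$
$$
\nabla^2F(\xi,\eta)=\nabla^2_X\varphi(\xi,\eta)+2k\varphi\,(\xi,\eta)_{\mathcal U}.
$$
A horizontal unit vector projects to a vector of length $2$ on $X$. Averaging therefore gives the three Peirce components $\frac12k(k+1)\varphi\,c$, $\ \frac12(k+1)D\varphi$ and $\frac12H\varphi+k\varphi e_0$. This is (2.1) for $d=4$. ∎

We use the following standard facts about the operators $\partial$ and $\partial_J$ on $(p,0)$-forms of a hyperkähler manifold [AV, V].

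- They are anticommuting differentials, and they commute with the Hodge Laplacian.
- Each is the covariant derivative followed by a parallel bundle map.
- A parallel injection of $\operatorname{Herm}_N(\mathbb H)$ into $\Lambda^{2,0}$ takes the averaged Hessian of Lemma 2.1 to a constant multiple of $\partial\partial_JF$. It takes the determinant to a constant multiple of the $N$-th exterior power.

**Proposition 2.2.** *Let $f\in C^\infty(X)$ and $G=B(rf)$, which is a section of $\mathcal V$ over $X$. With $\Delta$ denoting the connection Laplacian,*
$$
\Delta G=\frac d2\,B(\operatorname{tr}G)\qquad\text{at }r=1.
$$

*Proof.* We show that $\operatorname{tr}B$ commutes with $B$, and apply this to $rf$.

In case (a), $P(y)x=\langle y,x\rangle y$ for $y\in\mathcal C$. Hence
$$
B\ell_y^m=m\Big(1+\frac2d(m-1)\Big)\ell_y^{m-1}y,\tag{2.6}
$$
and the commutation relation holds on these functions. They span all polynomial functions on $\mathcal C$. Indeed, a form of degree $m$ that is orthogonal, in the Fischer inner product, to all $\ell_y^m$ with $y\in\mathcal C$ vanishes on $\mathcal C$. Every finite jet is the jet of a polynomial, so the relation holds in general. Now use (2.2).

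In case (b), $\operatorname{tr}B=\frac18\Delta_{\mathcal U}$. Since $\mathcal U$ is Ricci-flat and Kähler, the Hodge Laplacian and the connection Laplacian agree, up to sign, on $(2,0)$-forms. Therefore $\Delta_{\mathcal U}BF=B\Delta_{\mathcal U}F$. Finally, $G$ is parallel along the totally geodesic $\mathbb H^*$-orbits, so $\Delta_{\mathcal U}G=4\Delta G$ at $r=1$. ∎

We write $\det(a_0,\dots,a_n)$ and $\det_0(b_1,\dots,b_n)$ for the symmetric multilinear forms that restrict to $\det$ and $\det_0$ on the diagonal.

**Proposition 2.3.** *For smooth $F_1,\dots,F_n$, the operator $F\mapsto\det(BF,BF_1,\dots,BF_n)$ is formally self-adjoint on $(\mathcal C,\mu)$.*

*Proof.* Consider case (a). By (2.2), $\langle e,B\,\cdot\,\rangle$ is formally self-adjoint. By (2.4), so is $\langle a,B\,\cdot\,\rangle$ for $a\in\Omega$, and hence for all $a\in V$. In other words,
$$
\langle a,BF\rangle=\operatorname{div}_\mu\langle a,\Gamma(F,\cdot)\rangle .
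$$
Write the operator in the statement as $\sum_j\Lambda_j\langle a_j,BF\rangle$, where $(a_j)$ is a basis of $V$. It is in divergence form provided that
$$
\sum_j\langle a_j,\Gamma(F,\Lambda_j)\rangle=0 .
$$

By multilinearity it is enough to check this for $F=\ell_b$ and $F_i=\ell_{y_i}^{m_i}$ with $y_i\in\mathcal C$. By (2.3) and (2.6), the sum is then a combination of the terms
$$
\det\big(P(b,y_i)x,\,y_1,\dots,y_n\big).
$$
The map $y\mapsto P(b,y)x$ belongs to the Lie algebra of $\operatorname{Aut}(\Omega)$, so $P(b,y_i)x$ is tangent to $\mathcal C$ at $y_i$. For $y\in\mathcal C$, the function $\det(a+ty)$ is affine in $t$, which means that $\det(y,y,\cdot,\dots,\cdot)=0$. Differentiating this relation along $\mathcal C$ shows that each term vanishes.

In case (b) we use
$$
F'\partial\partial_JF-F\partial\partial_JF'=\partial(F'\partial_JF)+\partial_J(F\partial F').
$$
Multiply by $\partial\partial_JF_1\wedge\dots\wedge\partial\partial_JF_n$, which is closed under both differentials, and then by a parallel $(0,2N)$-form. The right-hand side becomes a divergence, and its integral vanishes when $F'$ has compact support. ∎

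## 3. Mixed energies

For smooth functions on $X$ we put
$$
\mathcal E(u_0,\dots,u_n)=\int_Xu_0\,{\det}_0(Au_1,\dots,Au_n),\qquad E(u)=\mathcal E(u,\dots,u)=\int_Xu\,\mathrm{MA}(u).
$$

**Proposition 3.1.** *The form $\mathcal E$ is symmetric. If $u_2,\dots,u_n$ are admissible, then $\mathcal E(\varphi,\varphi,u_2,\dots,u_n)\ge0$ for every $\varphi$. Moreover,*
$$
\mathcal E(\varphi,\varphi,1,\dots,1)=\int_X\Big(\varphi^2+\frac\kappa n|\nabla\varphi|^2\Big).\tag{3.1}
$$
*If all the $u_i$ are admissible, then $0<\mathcal E(u_0,\dots,u_n)\le\prod_i\sup u_i$.*

*Proof.* Put $U_i=r^{1-d/2}u_i$. By (2.1),
$$
BU_i=\Big(1-\frac d2\Big)r^{-d/2}Au_i,\qquad B\log r=\frac1r\Big(\Big(1-\frac2d\Big)c+e_0\Big).
$$
So $U_0\det(BU_1,\dots,BU_n,B\log r)$ is a fixed non-zero multiple of $r^{-\rho}u_0\det_0(Au_1,\dots,Au_n)$. Apply Green's formula for the operator of Proposition 2.3 to $U_0$ and $U_1$ on $\{1\le r\le2\}$. The two boundary terms cancel by homogeneity. This gives symmetry in $u_0$ and $u_1$, and hence in all variables.

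Let $u_2,\dots,u_n$ be admissible, and write $\det_0(b,Au_2,\dots,Au_n)=\langle\Lambda,b\rangle$. Mixed determinants of positive definite elements are positive [Gå], so $\Lambda\ge0$. We have
$$
A(\varphi^2)=2\varphi A\varphi-\varphi^2e_0-2\kappa((D\varphi)^2)_0 .
$$
The identity $\mathcal E(1,\varphi^2,u_2,\dots,u_n)=\mathcal E(\varphi^2,1,u_2,\dots,u_n)$ therefore becomes
$$
\mathcal E(\varphi,\varphi,u_2,\dots,u_n)=\int_X\big(\varphi^2\operatorname{tr}\Lambda+\kappa\langle\Lambda,(D\varphi)^2\rangle\big).
$$
This proves positivity. Taking $\Lambda=e_0/n$ gives (3.1). For the last assertion, move each $u_i$ in turn to the first place and bound it by its supremum. ∎

The next lemma adapts an argument of Błocki [Bl].

**Lemma 3.2.** *Let $u,u'$ be admissible and bounded by $R$. Put $\varphi=u-u'$, $s=u+u'$ and $Q=\mathcal E(\varphi,\varphi,s,\dots,s)$. Then*
$$
\|\varphi\|_{W^{1,2}}^2\le C_R\,Q^{2^{1-n}},\qquad Q\le2^{n-1}\int_X\varphi\,\big(\mathrm{MA}(u)-\mathrm{MA}(u')\big).
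$$

*Proof.* Let $Q_j$ be obtained from $Q$ by replacing $j$ of the entries $s$ by $1$. For $j\le n-2$, let $\mathbf v$ be the list with $j$ entries $1$ and $n-2-j$ entries $s$. By symmetry,
$$
Q_{j+1}=\mathcal E(\varphi,1,u,\mathbf v)-\mathcal E(\varphi,1,u',\mathbf v).
$$
By the Cauchy–Schwarz inequality and Proposition 3.1,
$$
|\mathcal E(\varphi,1,u,\mathbf v)|^2\le\mathcal E(\varphi,\varphi,u,\mathbf v)\,\mathcal E(1,1,u,\mathbf v)\le C_RQ_j,
$$
and likewise for $u'$. Thus $Q_{j+1}\le C_RQ_j^{1/2}$, and the first inequality follows from (3.1).

The integral in the second inequality is the sum of the $n$ non-negative numbers $\mathcal E(\varphi,\varphi,u,\dots,u,u',\dots,u')$. The quantity $Q$ is the same sum with binomial coefficients. ∎

## 4. An integral identity

Let $u$ be admissible. Write $u=f^{1-d/2}$ and put
$$
G=B(rf)=fc+Df+\frac2dHf+fe_0 .
$$
In case (a), (1.3) shows that $G$ is constant exactly when $f$ is the restriction of a linear function. The Schur complement of $G$ is
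$$
S=\frac2dHf+fe_0-\frac1f((Df)^2)_0=f^{d/2}Au.\tag{4.1}
$$
Hence $G$ is positive definite, and
$$
\det G=f^{1+nd/2}\,\mathrm{MA}(u)=u^{1-q_*}\mathrm{MA}(u).\tag{4.2}
$$
We set
$$
|\nabla G|_G^2=\sum_i|P(G^{-1/2})\nabla_{\xi_i}G|^2,\qquad\omega=f^{1-\rho}\det G=fu\,\mathrm{MA}(u),
$$
$$
\sigma=\nabla\log\det G,\qquad\beta=\nabla\log f .
$$

**Lemma 4.1.** $|\nabla G|^2_G\ge\frac1n|\sigma|^2$.

*Proof.* Differentiating $\langle G,c\rangle=f$ gives
$$
\langle\nabla_\xi G,c\rangle=\xi f-\langle Df,\nabla_\xi c\rangle=0 .
$$
So $Y=P(G^{-1/2})\nabla_\xi G$ is orthogonal to $P(G^{1/2})c$, which is a positive multiple of a primitive idempotent $c'$. It follows that
$$
|\xi\log\det G|=|\operatorname{tr}Y|=|\langle Y,e-c'\rangle|\le\sqrt n\,|Y|.\qquad∎
$$

For $\varphi\in C^\infty(X)$, put $\mathcal L\varphi=\frac d2\langle G^{-1},B\varphi\rangle$ at $r=1$. This is the derivative of $\log\det$ at $G$ in the direction $(\frac d2-1)D\varphi+H\varphi$. By (1.2) and (4.1),
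$$
\mathcal L\varphi=\Big\langle S^{-1},\,H\varphi-\frac{d-2}f(Df\,D\varphi)_0\Big\rangle=\frac1{\kappa f}\Big(n\varphi-\big\langle(Au)^{-1},A(u\varphi)\big\rangle\Big).\tag{4.3}
$$
Thus $\mathcal L$ is elliptic and has no term of order zero.

**Proposition 4.2.** *Every admissible $u$ satisfies*
$$
\mathcal L(\operatorname{tr}G)=\Delta\log\det G+|\nabla G|^2_G,\tag{4.4}
$$
$$
\int_X\omega\,|\nabla G|_G^2=\int_X\omega\,\big(|\sigma|^2-(\rho-1)\,\sigma\cdot\beta\big).\tag{4.5}
$$

*Proof.* By Proposition 2.2, $\mathcal L(\operatorname{tr}G)=\langle G^{-1},\Delta G\rangle$. The second differential of $\log\det$ at $G$ is $-P(G^{-1})$, and (4.4) follows.

By (4.3) and the symmetry of $\mathcal E$, for every $\varphi$,
$$
\kappa\int_X\omega\,\mathcal L\varphi=n\,\mathcal E(u\varphi,u,u,\dots,u)-n\,\mathcal E(u,u\varphi,u,\dots,u)=0 .
$$
Multiply (4.4) by $\omega$ and integrate by parts. Since $\nabla\omega=\omega(\sigma-(\rho-1)\beta)$, we obtain (4.5). ∎

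Combining (4.5) with Lemma 4.1, we find that
$$
\int_X\omega\,\Big(\frac{n-1}n|\sigma|^2-(\rho-1)\,\sigma\cdot\beta\Big)\ge0.\tag{4.6}
$$
This involves only $u$, $\mathrm{MA}(u)$ and their first derivatives, which will matter in Section 7.

In the other direction, suppose that $\sigma=\varepsilon\beta$ at some point, with $0\le\varepsilon\le1+\frac{nd}2$. Then
$$
\frac{n-1}n\varepsilon-(\rho-1)\le2-\frac1n-d<-1,
$$
so at that point
$$
\frac{n-1}n|\sigma|^2-(\rho-1)\,\sigma\cdot\beta\le-\varepsilon|\beta|^2.\tag{4.7}
$$

## 5. Every solution is standard

We call $u$ *standard* if it is a positive constant, or if $X$ is of type (a) and
$$
u(c)=\langle a,c\rangle^{1-d/2}\qquad\text{for some }a\in\Omega .
$$
Here $\mathbb HP^n$ is counted as of type (a). In the second case $G=a$, so $u$ is admissible and $\mathrm{MA}(u)=(\det a)\,u^{q_*-1}$.

**Theorem 5.1.** *Let $g$ be a positive $C^1$ function on $(0,\infty)$ such that $g(t)$ is non-decreasing and $t^{1-q_*}g(t)$ is non-increasing. Then every admissible solution of*
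$$
\mathrm{MA}(u)=g(u)
$$
*is standard. In particular, if $g(t)=t^{q-1}$ with $1\le q<q_*$, every admissible solution is constant.*

*Proof.* By (4.2), $\sigma=\varepsilon\beta$, where
$$
\varepsilon=\Big(\frac d2-1\Big)\Big(q_*-1-\frac{ug'(u)}{g(u)}\Big)\in\Big[0,\,1+\frac{nd}2\Big].\tag{5.1}
$$
Now (4.6) and (4.7) force $\varepsilon|\beta|^2=0$ everywhere. Hence $\sigma=0$, and (4.5) gives $\nabla G=0$.

In case (a), $G$ is then a constant $a\in\Omega$, and $f=\langle a,c\rangle$.

In case (b), $G$ is a parallel self-adjoint endomorphism of $T\mathcal U$. If it is scalar, then $f=\langle G,c\rangle$ is constant. Otherwise the holonomy of $\mathcal U$ is reducible. By Gallot's theorem [Ga], a cone with reducible holonomy over a compact manifold is flat. Then $X$ is locally isometric to $\mathbb HP^n$. Since $X$ is simply connected [Sa], it is $\mathbb HP^n$, and we are in case (a).

Finally, a non-constant standard solution requires $g(t)=(\det a)\,t^{q_*-1}$ on an interval. This proves the last assertion. ∎

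**Remark.** For the critical equation, $\det G$ is constant, and $\nabla G=0$ follows directly from (4.4) and the maximum principle. This is Brickell's proof of Deicke's theorem [Br], with the Bessel operator in place of the Hessian. For the inequality of Section 7 we need the full range in (5.1).

## 6. The equation MA(u) = h

**Proposition 6.1.** *For every positive $h\in C^\infty(X)$ there is an admissible $u$ with $\mathrm{MA}(u)=h$. It satisfies $\min h\le u^n\le\max h$.*

*Proof.* At a maximum of $u$ we have $Au\ge ue_0$, and at a minimum $Au\le ue_0$. This gives the stated bounds.

We apply the continuity method to $\mathrm{MA}(u)=h^t$, $0\le t\le1$, starting from $u=1$. The linearization of $\log\mathrm{MA}$ is
$$
v\mapsto v\operatorname{tr}(Au)^{-1}-\kappa\langle(Au)^{-1},Hv\rangle .
$$
It is elliptic and, by the maximum principle, invertible. So the set of $t$ for which there is a solution is open.

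To see that this set is closed, we use $\operatorname{tr}G=f+|\nabla f|^2/f+\operatorname{tr}S$. Taking the trace in (4.1),
$$
\Delta\log f=\frac d2\Big(\frac{\operatorname{tr}S}f-n\Big)+\Big(\frac d2-1\Big)\frac{|\nabla f|^2}{f^2}\ \ge\ \Big(\frac d2-1\Big)\Big(\frac{\operatorname{tr}G}f-1\Big)-\frac{nd}2 .
$$
At a maximum of $\operatorname{tr}G$, formulas (4.2) and (4.4) give
$$
t\,\Delta\log h+\Big(1+\frac{nd}2\Big)\Delta\log f\le0 .
$$
Hence $\operatorname{tr}G$ is bounded independently of $t$. So $\nabla u$ and $\Delta u$ are bounded, and $u$ is bounded in $C^{1,\alpha}$ for $\alpha<1$. Since $\det_0Au=h^t$, the eigenvalues of $Au$ lie in a fixed interval $[C^{-1},C]$.

Let $\mathcal K\subset\mathcal V_0$ be the set of elements with eigenvalues in this interval. By concavity of $\log\det_0$, the solution satisfies
$$
\min_{Y\in\mathcal K}\big(\log{\det}_0Y+\langle Y^{-1},Au\rangle-n\big)=t\log h .
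$$
In local coordinates this equation is concave and uniformly elliptic in the full real Hessian (a similar reduction is used in [TWWY]). Once the lower order terms are evaluated on $u$, its dependence on the point is uniformly Hölder continuous. The Evans–Krylov–Caffarelli estimate for such equations [CC, Theorems 6.6 and 8.1] bounds $u$ in $C^{2,\alpha'}$ for some $\alpha'>0$. Schauder estimates bound all higher derivatives. ∎

## 7. The sharp inequality

**Theorem 7.1.** *Every admissible function $u$ on $X$ satisfies*
$$
\int_Xu\,\mathrm{MA}(u)\ \ge\ \|u\|_{q_*}^{\,n+1}.\tag{7.1}
$$
*Equality holds if and only if $u$ is standard.*

We decrease the energy by a scheme similar to the Ricci iteration of Kähler geometry [R]. The nonlinearity is cut off so that the iterates stay bounded. The range allowed in (4.7) is wide enough for rigidity to survive the cut-off.

*Proof.* Fix an admissible $u_0$ and an exponent $1<q<q_*$. Choose a smooth positive function $g$ on $(0,\infty)$ with the following properties:

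- $g(t)=t^{q-1}$ on an interval containing the range of $u_0$;
- $g$ is constant near $0$ and near $\infty$;
- $0\le tg'(t)/g(t)\le q-1$ for all $t$.

The function $\Theta(t)=\int_0^tg$ is convex, increasing and comparable to $t$. Using Proposition 6.1 and rescaling, we define admissible functions $u_k$ and numbers $\tau_k>0$ by
$$
\mathrm{MA}(u_{k+1})=\tau_k\,g(u_k),\qquad\int_X\Theta(u_{k+1})=\int_X\Theta(u_0).
$$
Since $g$ lies between two positive constants, so do the solutions of $\mathrm{MA}(v)=g(u_k)$ and the rescaling factors. Hence all the $u_k$ and $\tau_k$ lie between two fixed positive constants.

We first show that the energy decreases. Put $\varphi_k=u_k-u_{k+1}$. Convexity of $\Theta$ gives $\int\varphi_k\,g(u_k)\ge0$, that is, $\int\varphi_k\,\mathrm{MA}(u_{k+1})\ge0$. With $v_t=(1-t)u_{k+1}+tu_k$, Taylor's formula reads
$$
E(u_k)-E(u_{k+1})=N\int_X\varphi_k\,\mathrm{MA}(u_{k+1})+Nn\int_0^1(1-t)\,\mathcal E(\varphi_k,\varphi_k,v_t,\dots,v_t)\,dt .
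$$
Let $s_k=u_k+u_{k+1}$. For $\frac14\le t\le\frac34$ the function $v_t-\frac14s_k$ is admissible. By Proposition 3.1, there is $c_n>0$ such that
$$
E(u_k)-E(u_{k+1})\ge c_n\,\mathcal E(\varphi_k,\varphi_k,s_k,\dots,s_k)\ge0 .
$$
The positive sequence $E(u_k)$ therefore decreases and converges. By Lemma 3.2, $\varphi_k\to0$ in $W^{1,2}$.

By Proposition 3.1, the $u_k$ are bounded in $W^{1,2}$, so a subsequence converges in $L^1$. The functions $\mathrm{MA}(u_k)$ are uniformly bounded, so Lemma 3.2 shows that this subsequence is Cauchy in $W^{1,2}$. Along a further subsequence, $\tau_k\to\tau$, and both $u_k$ and $u_{k+1}$ converge to a function $u_\infty$ in $W^{1,2}$ and almost everywhere.

Now apply (4.6) to $u_{k+1}$, for which
$$
\sigma=\frac{g'(u_k)}{g(u_k)}\nabla u_k-(q_*-1)\frac{\nabla u_{k+1}}{u_{k+1}},\qquad\beta=-\frac2{d-2}\,\frac{\nabla u_{k+1}}{u_{k+1}}.
$$
Along the subsequence, these fields converge in $L^2$. The weights $\omega$ lie between two positive constants and converge almost everywhere. So (4.6) passes to the limit.

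In the limit $\sigma=\varepsilon\beta$, where $\varepsilon$ is given by (5.1) with $u=u_\infty$. In particular $\varepsilon\ge(\frac d2-1)(q_*-q)>0$. By (4.7), $\beta=0$ almost everywhere, so $u_\infty$ is a constant.

This constant satisfies $\Theta(u_\infty)=\int\Theta(u_0)$, so it lies in the range of $u_0$. There $\Theta(t)$ differs from $t^q/q$ by a constant, and hence $u_\infty=\|u_0\|_q$.

Along the subsequence, $\mathrm{MA}(u_{k+1})$ tends in $L^1$ to the constant $\tau g(u_\infty)$. Lemma 3.2, applied to $u_{k+1}$ and the constant $(\tau g(u_\infty))^{1/n}$, shows that $\tau g(u_\infty)=u_\infty^n$. Therefore
$$
E(u_0)\ge\lim E(u_{k+1})=u_\infty^{n+1}=\|u_0\|_q^{n+1}.
$$
Letting $q\to q_*$, we obtain (7.1).

Suppose that $u$ gives equality. Admissibility is an open condition and $\mathcal E$ is symmetric, so $u$ satisfies the Euler equation $\mathrm{MA}(u)=\lambda u^{q_*-1}$ for some $\lambda>0$. By Theorem 5.1, $u$ is standard.

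Conversely, constants give equality. For $u=\langle a,c\rangle^{1-d/2}$, formula (2.5) shows that both sides of (7.1) equal $(\det a)^{1-d/2}$. ∎

**Remark.** In case (a), with $F=rf$, the integrands $u\,\mathrm{MA}(u)$ and $u^{q_*}$ are the restrictions to $X$ of $F^{-\rho}\det BF$ and $F^{-\rho}$. Both are homogeneous of degree $-\rho$. By (2.4), both sides of (7.1) are unchanged when $F$ is replaced by $F\circ T$, with $T\in\operatorname{Aut}(\Omega)$ preserving the determinant. This is the invariance under collineations.

## 8. Some applications

**Theorem 8.1.** *Let $p>d/2$ and $\theta=(q_*-1-q_*/p)/n$. Then $\theta>1$, and every admissible $u$ satisfies*
$$
\sup_Xu\le2^{\theta/(\theta-1)}\,\|\mathrm{MA}(u)\|_p^{1/n}.
$$

*Proof.* The condition $\theta>1$ is equivalent to $p>d/2$. Let $q'$ be the exponent conjugate to $q_*$, and note that $q'<d/2$. By (7.1) and Hölder's inequality, every admissible $w$ satisfies
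$$
\|w\|_{q_*}\le\|\mathrm{MA}(w)\|_{q'}^{1/n}.\tag{8.1}
$$

Put $h=\mathrm{MA}(u)$, and rescale $u$ so that $\|h\|_p=1$. For $t\ge0$, let $m(t)$ be the measure of $\{u\ge t\}$. Take a smooth positive $h'$ with $h'\ge h$ on this set, and solve $\mathrm{MA}(w)=h'$.

We claim that $u\le t+w$. Otherwise, at a maximum of $u-w$ we would have $u>t$ and $Au-Aw\ge(u-w)e_0>0$. This gives $h>h'$ at that point, a contradiction.

Let $h'$ tend in $L^{q'}$ to $h\,\mathbf 1_{\{u\ge t\}}$. By (8.1) and Hölder's inequality,
$$
\delta^{q_*}m(t+\delta)\le\int_X(u-t)_+^{q_*}\le m(t)^\theta\qquad(\delta>0).
$$
We finish with De Giorgi's iteration. For $t_j=2^{\theta/(\theta-1)}(1-2^{-j})$, induction gives $m(t_j)\le2^{-jq_*/(\theta-1)}$, and the result follows. ∎

We now transfer this estimate to flat space. Let $X$ be of type (a), fix $y\in X$, and use the Peirce decomposition at $y$. The points
$$
x(v)=y+v+(v^2)_0\qquad(v\in V_{1/2})
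$$
lie in $\mathcal C$, with $r=1+|v|^2/2$. Their rays form an affine chart of $X$, which corresponds to the space $W$ of [KR]. The translations in $v$ are induced by the Frobenius transformations, which are unipotent elements of $\operatorname{Aut}(\Omega)$ [FK, VI.3].

Let $H^\flat$ be the constant coefficient operator on $V_{1/2}=T_yX$ given by the same formula as $H$. Up to normalization, it is the quaternionic Hessian on $\mathbb H^n$ when $d=4$, and the octonionic Hessian of [A1] on $\mathbb O^2$ when $(d,n)=(8,2)$.

For $u$ positive on $X$, let $u^\flat(v)$ be the value of $r^{1-d/2}u$ at $x(v)$. At $v=0$ the chart agrees with normal coordinates to second order, and Lemma 1.1 gives $Au=-\kappa H^\flat u^\flat$ there. We translate this relation by means of (2.4) and (4.2). For admissible $u$ it follows that $-H^\flat u^\flat>0$ on the whole chart, and that
$$
\mathrm{MA}(u)=\big(1+\tfrac12|v|^2\big)^{1+nd/2}\,{\det}_0(-\kappa H^\flat u^\flat).\tag{8.2}
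$$

**Corollary 8.2.** *Let $\mathcal D\subset V_{1/2}$ be a bounded domain with smooth boundary, and let $p>d/2$. There is a constant $C$ such that every $\psi\in C^2(\overline{\mathcal D})$ with $H^\flat\psi\ge0$ in $\mathcal D$ and $\psi\ge0$ on $\partial\mathcal D$ satisfies*
$$
\sup_{\mathcal D}(-\psi)\le C\,\|{\det}_0H^\flat\psi\|_{L^p(\mathcal D)}^{1/n}.
$$
*On a ball, no such estimate holds for $1\le p<d/2$.*

*Proof.* Let $\delta>0$. By Proposition 6.1 and (8.2), there is an admissible $u$ on $X$ such that
$$
{\det}_0(-H^\flat u^\flat)>{\det}_0H^\flat\psi\ \text{ on }\overline{\mathcal D},\qquad\|\mathrm{MA}(u)\|_p\le C\|{\det}_0H^\flat\psi\|_{L^p(\mathcal D)}+\delta .
$$
At an interior minimum of $\psi+u^\flat$ we would have $H^\flat\psi\ge-H^\flat u^\flat>0$, contradicting the first inequality. Hence $-\psi\le u^\flat\le\sup u$ in $\mathcal D$. Apply Theorem 8.1 and let $\delta\to0$.

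For the last assertion, consider on the ball $|v|^2<2$ the function
$$
\psi=(1+\delta)^{1-d/2}-\big(\delta+\tfrac12|v|^2\big)^{1-d/2},
$$
which comes from the standard function with $a=\delta y+e_0$. By (8.2), $\det_0H^\flat\psi$ is a constant multiple of $\delta(\delta+\frac12|v|^2)^{-1-nd/2}$. As $\delta\to0$, the two sides of the estimate have orders $\delta^{1-d/2}$ and $\delta^{d/(2p)-d/2}$. Their ratio is unbounded when $p<d/2$. ∎

For the quaternions, the threshold $p=2$ is a theorem of Sroka [Sr], proved by comparison with the complex Monge–Ampère operator. For the octonions, Corollary 8.2 shows that the threshold is $p=4$.
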